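\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Uniqueness of a blow-up profile and a sharp threshold for a reaction-diffusion equation with strong weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a complete classification of the radial self-similar blow-up profiles of
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
$$
for $N\geq1$, $0<p\leq1$, $m+p>2$ and $\sigma>2(1-p)/(m-1)$. They form a single ordered family, and \emph{exactly one} of them has an interface of porous medium type. The smaller ones have a flatter interface (a tail if $p=1$), and the larger ones do not give solutions. We also prove that there is \emph{a single critical exponent} $\sigma_*$: self-similar solutions blowing up at finite points exist if and only if $\sigma\leq\sigma_*$. This solves a uniqueness problem raised by Iagar and S\'anchez for $p<1$ and proves their conjecture for $p=1$, in both cases in every dimension.
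\end{abstract}

\section{Introduction}

This work deals with the blow-up patterns of the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,T),\quad N\geq1,
\end{equation}
for exponents satisfying
\begin{equation}\label{range}
m>1,\qquad 0<p\leq1,\qquad m+p>2,\qquad \sigma>\sigma_L:=\frac{2(1-p)}{m-1}.
\end{equation}
When $\sigma=0$ and $p\leq 1$, bounded solutions do not blow up; see de Pablo and V\'azquez \cite{dPV} for the theory with $p<1$. In the range \eqref{range}, blow-up is thus produced by the weight.

For $p<1$ and $N=1$, Iagar and S\'anchez \cite{IS} found that self-similar blow-up profiles can have two kinds of interface, called Type I and Type II, and that at least one profile of each kind exists. Iagar, Mu\~noz and S\'anchez \cite{IMS} extended this to every dimension. They also showed that the profiles with interface of Type I are positive at the origin for $\sigma$ below some $\sigma_0$, that all the patterns blow up only at space infinity for $\sigma$ above some $\sigma_1$, and that a borderline profile exists for at least one value of $\sigma$. These results do not say what happens between $\sigma_0$ and $\sigma_1$, nor how many profiles of Type I there are. The uniqueness of the latter is posed as an open problem at the end of \cite{IS}.

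The same questions arise for $p\geq1$. For $p=N=1$, it is conjectured in \cite{ISlin} that the profile with interface is unique for every $\sigma>0$, and that the borderline profile occurs only for $\sigma=\sqrt{2(m+1)}$. Iagar, Latorre and S\'anchez \cite{ILS} conjecture that, for $1\leq p<m$, the two exponents $\sigma_0$ and $\sigma_1$ coincide with the borderline one. In both \cite{IS} and \cite{ILS}, the obstacle pointed out is the lack of monotonicity with respect to $\sigma$. We establish the needed monotonicity and answer these questions in the whole range \eqref{range}.

\medskip
\noindent\textbf{Main results.} Set
$$
L=\sigma(m-1)+2(p-1),\quad \alpha=\frac{\sigma+2}{L},\quad \beta=\frac{m-p}{L},\quad \theta=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-p},
$$
all of them positive. The function
\begin{equation}\label{SS}
u(x,t)=(T-t)^{-\alpha}f(\xi),\qquad \xi=|x|(T-t)^{\beta},
\end{equation}
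solves \eqref{eq1} where it is positive if
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\beta\xi f'-\alpha f+\xi^{\sigma}f^p=0.
\end{equation}
We keep the terminology of \cite{IS}.

\begin{definition}
A \textbf{good profile} is a positive solution of \eqref{ODE} on a maximal interval $(0,\xi_0)$, $\xi_0\leq\infty$, such that $f^m\in C^1([0,\xi_0))$ and $(f^m)'(0)=0$. It has an \textbf{interface} if $\xi_0<\infty$ and both $f$ and $(f^m)'$ tend to zero at $\xi_0$. The interface is

$\bullet$ of \textbf{Type I} if $f\sim C(\xi_0-\xi)^{1/(m-1)}$ for some $C>0$,

$\bullet$ of \textbf{Type II} if $p<1$ and $f\sim C(\xi_0-\xi)^{1/(1-p)}$ for some $C>0$.
\end{definition}

Three behaviors as $\xi\to0$ were identified in \cite{IS,IMS}. We label them by one real parameter $\lambda$:
\begin{equation}\label{label}
\begin{cases}
f(0)=\lambda, & \lambda>0,\\[1mm]
f(\xi)\sim\left[\dfrac{m-1}{2m(mN-N+2)}\right]^{1/(m-1)}\xi^{2/(m-1)}, & \lambda=0,\\[3mm]
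f(\xi)\sim|\lambda|^{-1}\xi^{\theta}, & \lambda<0.
\end{cases}
\end{equation}

\begin{theorem}[Uniqueness and classification]\label{th.1}
Assume \eqref{range}. For each $\lambda\in\real$ there is exactly one good profile $f_\lambda$ satisfying \eqref{label}, and there are no other good profiles. Moreover, there is $\lambda_*=\lambda_*(\sigma)\in\real$ such that:

(a) If $\lambda>\lambda_*$, then $f_\lambda$ vanishes at some $\xi_0<\infty$ with $(f_\lambda^m)'(\xi_0)<0$.

(b) If $\lambda=\lambda_*$, then $f_\lambda$ has an interface of Type I.

(c) If $\lambda<\lambda_*$, then $f_\lambda$ has an interface of Type II when $p<1$. When $p=1$, it is positive on $(0,\infty)$ and $\ln f_\lambda(\xi)\sim-\xi^{\sigma}/(\beta\sigma)$ as $\xi\to\infty$.

\noindent In particular, there is exactly one good profile with interface of Type I.
\end{theorem}

We say that a good profile is of \emph{class} (a), (b) or (c) if it ends in the way described in the corresponding item. Profiles of class (a) do not give solutions of \eqref{eq1}, since the flux does not vanish at $\xi_0$. The second result determines the sign of $\lambda_*$.

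\begin{theorem}[A single critical exponent]\label{th.2}
Let $N$, $m$, $p$ be as above. There is $\sigma_*\in(\sigma_L,\infty)$ such that
$$
\lambda_*(\sigma)>0 \ \text{ if } \sigma_L<\sigma<\sigma_*,\qquad \lambda_*(\sigma_*)=0,\qquad \lambda_*(\sigma)<0 \ \text{ if } \sigma>\sigma_*.
$$
If $p=1$, then $\sigma_*=\sqrt{2(mN-N+2)}$.
\end{theorem}

\noindent\textbf{Remark.} The solution \eqref{SS} with profile $f_\lambda$ blows up at every point if $\lambda\geq0$. If $\lambda<0$, Lemma \ref{lem.shape} below gives $u\leq|x|^{\theta}/|\lambda|$, so that blow-up occurs only at space infinity. Hence \emph{solutions of the form \eqref{SS} with a finite blow-up point exist if and only if $\sigma\leq\sigma_*$}, and the optimal values of $\sigma_0$ and $\sigma_1$ in \cite{IS,IMS} are both equal to $\sigma_*$. For $p=1$ we obtain the conjectures of \cite{ISlin} and the case $p=1$ of the conjecture of \cite{ILS}.

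\medskip

The proofs cut each profile at its maximum point. Before this point, suitable choices of the independent variable lead to cooperative systems, to which the classical comparison argument applies (see \cite{Sm}). After it, we compare profiles at equal values of $\xi f'/f$. This works if, along \emph{one} of the two profiles, the quotient $|x|^\sigma u^p/u_t$ keeps decreasing once it falls below $1$. A shooting argument produces a profile of Type I with this property, and that profile then classifies all the others. The role of this quotient is in the spirit of Kwong's uniqueness proof for ground states \cite{Kw}.

\section{The phase space. Local analysis at the origin}

Dots denote derivatives with respect to $s=\ln\xi$. We use variants of the variables of \cite{IS,ILS}:
$$
X=\frac{m}{\alpha}\xi^{-2}f^{m-1},\quad y=\frac{\xi f'}{f},\quad z=\frac{\xi^{\sigma}f^{p-1}}{\alpha},\quad Y=Xy,\quad n=\frac zX=\frac{(\xi^{-\theta}f)^{p-m}}{m}.
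$$
With the notation
$$
k=2-(m-1)y,\qquad \ell=\sigma-(1-p)y,\qquad Q=y(my+N-2),
$$
Eq. \eqref{ODE} becomes
\begin{equation}\label{sys}
\dot X=-kX,\qquad \dot y=-Q+\frac{1-y/\theta-z}{X},\qquad \dot z=\ell z.
\end{equation}
It follows that
\begin{equation}\label{sysY}
\dot X=(m-1)Y-2X,\quad \dot Y=1-z-NY-\frac{Y(Y+1/\theta)}{X},\quad \dot n=(m-p)(\theta-y)n.
\end{equation}
As $X^{1-p}z^{m-1}$ is a constant multiple of $\xi^L$, an orbit with $X,z>0$ contains exactly one profile. Note that $\theta>y_0:=2/(m-1)$, that $k+\ell=(m-p)(\theta-y)$, and that $\ell=-k=1/\beta$ at $y=\theta$.

We also need the flux
\begin{equation}\label{flux}
W=\xi^{N-1}\big((f^m)'+\beta\xi f\big)=\alpha\xi^Nf\Big(Y+\frac1\theta\Big),\qquad W'=\alpha\xi^{N-1}f\Big(1+\frac N\theta-z\Big).
\end{equation}
It shows that a solution cannot leave zero at a point $\xi_1>0$ with $(f^m)'(\xi_1)=0$. Indeed, at points $\xi\downarrow\xi_1$ where $f(\xi)=\max_{[\xi_1,\xi]}f>0$, we would get $\beta\xi^Nf\leq W\leq C(\xi-\xi_1)f$. Thus no profile is lost by requiring positivity near the origin.

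\begin{lemma}\label{lem.shape}
Along a good profile, $y<\theta$, both $z$ and $n$ increase, and $z\to0$ exponentially as $s\to-\infty$. There is $s_M$ such that $0<Y<1/N$ for $s<s_M$, $y<0$ for $s>s_M$, and $z(s_M)>1$. Finally, $f\to0$ at $\xi_0$ if $\xi_0<\infty$, and $n\to\infty$ at $\xi_0$ in every case.
\end{lemma}

\begin{proof}
Since $m\theta>2$, we have $\dot y<-my^2/2$ wherever $y\geq\theta$. If this region were visited, $y$ would blow up in finite backward time. Hence $y<\theta$, so that $\dot n>0$ and $\dot z\geq z/\beta$.

Near $s=-\infty$ we have $\dot y>0$ at any zero of $y$, so $y$ has a constant sign there. This sign is positive if $f(0)=0$. If $f(0)>0$, then $y\to0$, and the integrated equation
$$
\xi^Nf\,Y=\int_0^{\xi}r^{N-1}f\,(1-y/\theta-z)\,dr
$$
gives $Y\to1/N$. The same identity gives $Y<1/N$ as long as $f$ increases.

If $y$ stayed positive, we would have $\xi_0=\infty$ and $\dot Y\leq1-z\to-\infty$, which is absurd. At the first zero $s_M$ of $y$ we have $\dot y\leq0$, that is, $z\geq1$. Equality would give $\dot y=0>\ddot y$, which is impossible as $y>0$ before. So $z>1$ from $s_M$ on, and $y$ cannot vanish again. If $\xi_0<\infty$ and $f$ had a positive limit, $f'$ would be bounded by \eqref{flux} and $f$ could be continued. The claim on $n$ follows from its definition.
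\end{proof}

We write $X_M=X(s_M)$, $z_M=z(s_M)$, $n_M=n(s_M)$ and $n_0=\lim_{s\to-\infty}n$.

The system \eqref{sys} has the critical point
$$
P_2=(X_0,y_0,0),\qquad X_0=\frac{m-1}{2\alpha(mN-N+2)},\qquad Y_0:=X_0y_0=\frac{1-y_0/\theta}{N+y_0}.
$$
The linearization at $P_2$ has the matrix
$$
\begin{pmatrix}0&(m-1)X_0&0\\-c_1&-c_2&-1/X_0\\0&0&L/(m-1)\end{pmatrix},\qquad c_1,c_2>0.
$$
Thus $P_2$ is hyperbolic, with a one-dimensional unstable manifold. Exactly one orbit leaves it into $\{z>0\}$. The unstable eigenvector with $z$-component $1$ has a negative $y$-component, so $y<y_0$ and $\dot y<0$ at the start of this orbit.

\begin{lemma}\label{lem.origin}
Every good profile satisfies \eqref{label} for some $\lambda$. Every $\lambda$ is attained, by a single profile if $\lambda\geq0$. If $\lambda<0$, then $n_0=|\lambda|^{m-p}/m$ and, as $s\to-\infty$,
\begin{equation}\label{n0}
y\to\theta,\qquad \ln(n/n_0)\sim CX,
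\end{equation}
where $C>0$ depends on the profile only through $\lambda$.
\end{lemma}

\begin{proof}
For $\lambda>0$, existence and uniqueness follow from the usual contraction argument for the integrated equation. Let $f$ be a good profile with $f(0)=0$.

\step{Step 1. $X$ has a limit as $s\to-\infty$.} Integrating the bound $Y<1/N$ from $\xi=0$, we get $X\leq(m-1)/(2N)$. Differentiating \eqref{sysY} for $s<s_M$ gives
$$
\ddot X=-2\dot X+(m-1)\dot Y,\qquad \ddot Y=a\dot X+b\dot Y-\dot z,\qquad a>0,
$$
with continuous $a$, $b$. Since $\dot z>0$, once $\dot X=0$ and $\dot Y\leq0$, both derivatives are negative up to $s_M$. So every zero of $\dot X$, except possibly a last one, has $\ddot X>0$. There are then at most two zeros, and $X$ has a limit $X_*\geq0$.

\step{Step 2. The two possible limits.} Suppose that $X_*>0$. The bounded function $y$ solves a scalar equation whose right-hand side converges to a nontrivial polynomial, so $y$ tends to a zero of this polynomial. The limit is $y_0$ because $\ln X$ converges, and then $X_*=X_0$. We obtain the orbit leaving $P_2$, which is the case $\lambda=0$. Conversely, this orbit contains a good profile, since $(f^m)'=\alpha\xi fY\to0$.

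Suppose that $X_*=0$. Then $X\dot y=1-y/\theta+o(1)$. If $y\leq\theta-\varepsilon$ at a sufficiently negative time, $y$ would become negative in backward time. Hence $y\to\theta$ and $\dot X/X\to1/\beta$. We integrate the identity $\theta-y=\theta(X\dot y+XQ+z)$. By parts, the first term contributes $o(X)$, and the other two are integrable at $-\infty$. So $\theta-y$ is integrable, $n_0>0$, and
$$
\ln\frac n{n_0}=(m-p)\int_{-\infty}^s(\theta-y)\sim(m-p)\theta\beta\,(Q_\theta+n_0)X,\qquad Q_\theta:=\theta(m\theta+N-2).
$$
This is the case $\lambda<0$.

\step{Step 3. Existence for $\lambda<0$.} Let $n_0=|\lambda|^{m-p}/m$, and solve \eqref{ODE} forward from $\xi=\varepsilon$ with $n=n_0$ and $y=\theta$. The function $w=\theta-y$ satisfies $\dot w=Q+n-w/(\theta X)$. Hence $w>0$ and $n>n_0$ for $\xi>\varepsilon$, and $X\leq C\xi^{1/\beta}$ with $C$ independent of $\varepsilon$. Fix $M>\theta(Q_\theta+2n_0)$, and then $\xi_1>0$ such that
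$$
MC\xi_1^{1/\beta}<\theta-y_0,\qquad (m-p)\beta MC\xi_1^{1/\beta}<\ln2.
$$
On $[\varepsilon,\xi_1]$, as long as $w\leq MX$, we have $\dot X>0$ and $\ln(n/n_0)\leq(m-p)\beta MC\xi^{1/\beta}<\ln2$. At a point where $w=MX$ we would have $\dot w<0<M\dot X$. So these bounds hold on all of $[\varepsilon,\xi_1]$. Letting $\varepsilon\to0$ along a subsequence, we obtain the required good profile.
\end{proof}

\section{Monotonicity up to the maximum point}

We show in this section that the point $(X_M,z_M)$ moves monotonically, first with $\lambda$ and then with $\sigma$.

\begin{proposition}\label{prop.lambda}
For each $\lambda$ there is only one good profile $f_\lambda$ satisfying \eqref{label}. The values $X_M$ and $z_M$ are continuous and strictly increasing functions of $\lambda$.
\end{proposition}

\begin{proof}
Let $f_1\neq f_2$ be good profiles, with labels $\lambda_1$, $\lambda_2$.

\step{Step 1. Comparison at equal $z$.} Take $\ln z$ as the independent variable, for $z\leq\bar z:=\min\{z_{M,1},z_{M,2}\}$. Then
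$$
(\ln X)'=\Phi(y):=-\frac k\ell,\qquad Y'=\Psi(y,Y,z):=\frac{1-z-y/\theta-Y(y+N)}{\ell}.
$$
For $0\leq y\leq\theta$ and $Y\geq0$ we have $\Phi'=L/\ell^2>0$, $\Psi_Y\leq-N/\sigma$ and
$$
\ell^2\Psi_y\leq-\frac{\ell}{\theta}+(1-p)\Big(1-\frac y\theta\Big)=-\frac{1}{\beta\theta}<0.
$$
Let $v=\ln(X_1/X_2)$ and $w=Y_1-Y_2$. Since $y_1-y_2=w/X_1-y_2(1-e^{-v})$, we obtain a linear system
$$
v'=-a_1v+a_2w,\qquad w'=a_3v-a_4w,
$$
with continuous coefficients, where $a_2,a_3>0$ for $z<\bar z$ and $a_4\geq N/\sigma$. As the orbits are different, $(v,w)$ never vanishes. After a zero of $v$, both components keep the sign that $w$ has there. So $v$ has at most one zero, and after renumbering we have $v>0$ for small $z$. If $w\leq0$ at such a point, the second equation would give $w\to-\infty$ as $z\to0$, contrary to $|w|<1/N$. Hence $v,w>0$ for small $z$, and then up to $\bar z$. In particular,
$$
z_{M,1}>z_{M,2}.
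$$
As $z\to0$, we have $X\sim c\lambda^{L/\sigma}z^{-2/\sigma}$ if $\lambda>0$, $X\to X_0$ if $\lambda=0$, and $X\sim z/n_0$ if $\lambda<0$. So $v>0$ forces $\lambda_1\geq\lambda_2$.

\step{Step 2. Comparison at equal $n$.} By Step 1, $n_1<n_2$ at equal $z\leq z_{M,2}$. As $n$ increases with $z$, it follows that $z_1>z_2$, and thus $X_1>X_2$, at equal $n\in(n_{0,2},n_{M,2}]$. Moreover,
\begin{equation}\label{yn}
(m-p)\frac{dy}{d\ln n}=\frac1{\theta X}-G(y,n),\qquad G(y,n):=\frac{Q+n}{\theta-y}.
\end{equation}

Suppose that $\lambda_1=\lambda_2$. This label is negative, so $y_1,y_2\to\theta$ as $n\downarrow n_0$, and $G_y>0$ near $y=\theta$. If $y_1\geq y_2$ at some $n$ close to $n_0$, then \eqref{yn} shows that $y_1-y_2$ is positive and grows as $n$ decreases, which is impossible. So $y_1<y_2$ near $n_0$. Now
$$
(m-p)\frac{d\ln X}{d\ln n}=\frac{(m-1)y-2}{\theta-y}
$$
is increasing in $y$. Thus $X_1/X_2>1$ grows as $n\downarrow n_0$, contradicting \eqref{n0}. This proves uniqueness, and $\lambda_1>\lambda_2$.

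We next check that $y_1<y_2$ for $n$ near $n_{0,2}$.

$\bullet$ If $\lambda_2>0$, then $Y_1,Y_2\to1/N$ and $X_1/X_2\to(\lambda_1/\lambda_2)^{L/(\sigma+2)}>1$.

$\bullet$ If $\lambda_2=0$, then $y_1\to0$ and $y_2\to y_0$.

$\bullet$ If $\lambda_2<0$, then $n_{0,1}<n_{0,2}$, so $y_2\to\theta>y_1(n_{0,2})$.

\noindent By \eqref{yn}, $y_1-y_2$ has a negative derivative at any zero, so it remains negative up to $n_{M,2}$. Hence $n_{M,1}<n_{M,2}$. Since $X_M=z_M/n_M$, we get $X_{M,1}>X_{M,2}$.

\step{Step 3. Continuity.} Let $\lambda_j\to\lambda$ monotonically. The points $(X_M,0,z_M)$ converge to a point with $X>0$ and $z>1$. By continuous dependence, the backward orbit of this point satisfies $0\leq y\leq\theta$ and $0\leq Y\leq1/N$. It therefore exists for all negative times and contains a good profile $f_\mu$. By monotonicity, $\mu$ lies between $\lambda$ and every $\lambda_j$, so $\mu=\lambda$.
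\end{proof}

\begin{proposition}\label{prop.sigma}
For the profile $f_0$, the values $X_M$ and $z_M$ are continuous and strictly increasing functions of $\sigma$. Moreover, $X_M<X_0$.
\end{proposition}

\begin{proof}
The unstable manifold of $P_2$ depends continuously on $\sigma$ and crosses $\{y=0\}$ transversally, which gives the continuity.

\step{Step 1.} We claim that $\dot y<0$ for $s\leq s_M$ (compare \cite[Lemma 6.1]{IS}). This is true at the start. At a first zero of $\dot y$ we would have $0\leq y<y_0$, $X<X_0$ and, by \eqref{sys},
$$
X\ddot y=(m-p)(\theta-y)\Big[XQ-\frac{\ell}{\sigma+2}\Big].
$$
The bracket vanishes at $P_2$. Since $XQ<X_0Q(y_0)$ and $\ell\geq\ell(y_0)$, it is negative at our point, a contradiction. Consequently $k>0$, $\dot X<0$ and $\dot Y<0$ for $s\leq s_M$.

\step{Step 2.} Let $\omega=1-y/\theta-z$ and $P=-\dot Y=Y(y+N)-\omega>0$. Then $X\dot y=kY-P$, so $1-kY/P>0$ by Step 1. With primes denoting derivatives with respect to $-Y$,
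\begin{equation}\label{Xomega}
X'=-\frac{kX}{P},\qquad -\omega'=\frac{z\ell}{P}-\frac1{\theta X}\Big(1-\frac{kY}{P}\Big).
\end{equation}
Take $\sigma_+>\sigma_-$, so that $\theta_+>\theta_-$ and $Y_{0,+}>Y_{0,-}$. We show that
\begin{equation}\label{cone}
X_+>X_-,\qquad \omega_+<\omega_-\qquad\text{at equal } Y\in[0,Y_{0,-}].
\end{equation}
At $Y=Y_{0,-}$ we have $y_+<y_0=y_-$. Hence $X_+>X_-$ and $\omega_+<Y(y_++N)<Y(y_0+N)=\omega_-$. Consider the first point, as $Y$ decreases, where \eqref{cone} fails.

If $\omega_+=\omega_-$ there, then $X_+\geq X_-$ gives $y_+\leq y_-$. It follows that
$$
z_+\geq z_-,\qquad \ell_+>\ell_-,\qquad k_+\geq k_-,\qquad P_+\leq P_-.
$$
So \eqref{Xomega} gives $-\omega_+'>-\omega_-'$, which is impossible at a first contact. Otherwise $X_+=X_-$ and $\omega_+<\omega_-$. Then $k_+=k_-$ and $P_+>P_-$, so $X_+'>X_-'$, which is also impossible. This proves \eqref{cone}. At $Y=0$ we have $\omega=1-z$, and the result follows.
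\end{proof}

\section{The orbits after the maximum point}

Throughout this section $s\geq s_M$. We set $\tau=-y\geq0$ and
$$
\delta=\frac1{\theta X},\qquad D=(\theta+\tau)\delta,\qquad B=\frac{\delta}{\theta+\tau},\qquad \rho=\frac nD=\frac{\theta z}{\theta+\tau}.
$$
For the solution \eqref{SS}, $\rho$ equals $|x|^{\sigma}u^p/u_t$. We regard
$$
k=2+(m-1)\tau,\quad \ell=\sigma+(1-p)\tau,\quad Q=\tau(m\tau-N+2),\quad H:=(\theta+\tau)\ell
$$
and $R:=H-Q$ as polynomials in $\tau$, with primes denoting $\tau$-derivatives. The quadratic $R$ has leading coefficient $-(m+p-1)<0$ and $R(0)>0$. Let $\tau_c$ be its positive zero. From \eqref{sys} we get
\begin{equation}\label{sys2}
V:=\dot\tau=Q+D(\rho-1),\qquad \dot\delta=k\delta,\qquad \frac{\dot\rho}{\rho}=\frac{H-V}{\theta+\tau}=\frac{R-D(\rho-1)}{\theta+\tau}.
\end{equation}
Differentiating $V=Q+n-(\theta+\tau)\delta$ and eliminating $n$, we obtain the key identity
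\begin{equation}\label{key}
\dot V=Q'V+(m-p)(\theta+\tau)(V-Q)-\delta(V-H).
\end{equation}
Since $D\geq1/X_M$, the last equation in \eqref{sys2} also gives
\begin{equation}\label{rhobound}
\rho\leq\max\{z_M,\,1+X_M\max R\}.
\end{equation}

\begin{lemma}\label{lem.end}
Every good profile is of class (a), (b) or (c). As $\xi\to\xi_0$, we have $\tau\to\infty$ and, respectively, $Y\to-\infty$, $-1/\theta$, $0$ and $B\to0$, $1$, $\infty$. In class (c), $\rho\to1$.
\end{lemma}

\begin{proof}
Both $X$ and $Z:=Xz=m\alpha^{-2}\xi^{\sigma-2}f^{m+p-2}$ tend to zero. This is clear if $\xi_0<\infty$. If $\xi_0=\infty$, then $z\to\infty$, so $\tau\to\infty$ by \eqref{rhobound} and $f$ decays faster than any power. In the time $d\eta=ds/X$ we have
\begin{equation}\label{Yeta}
\frac{dY}{d\eta}=-Y\Big(Y+\frac1\theta\Big)+X(1-NY)-Z.
\end{equation}
Near $\xi_0$, each negative level other than $-1/\theta$ can be crossed in only one direction, so $Y$ has a limit in $[-\infty,0]$. If this limit is finite, then $\eta\to\infty$, because $d\ln X/d\eta=(m-1)Y-2X$ is bounded and $X\to0$. The limit is then $0$ or $-1/\theta$. The limits of $B$ follow from $1/B=\theta(\theta X-Y)$.

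If $Y\to-1/\theta$ or $Y\to-\infty$, the formula $(f^{m-1})'=(m-1)\alpha\xi Y/m$ gives $\xi_0<\infty$, and $\tau=-Y/X\to\infty$. In the first case we get an interface of Type I. In the second case, $W$ has a finite limit $W_0\leq0$ by \eqref{flux}. If $W_0=0$, then $W'\leq Cf$ would give $W\geq-C(\xi_0-\xi)f$, and $Y$ would be bounded. Hence $(f^m)'(\xi_0)<0$.

If $Y\to0$, we write
\begin{equation}\label{rhon}
(m-p)\frac{d\ln\rho}{d\ln n}=\frac{R}{(\theta+\tau)^2}-B(\rho-1).
\end{equation}
The first term on the right is bounded, while $B\to\infty$ and $n\to\infty$. So $\rho\to1$, that is, $\theta+\tau\sim\theta z$. For $p<1$ we have $z\to\infty$, hence $\tau\to\infty$ and $-(f^{1-p})'\sim(1-p)\xi^{\sigma-1}/\beta$. This forces $\xi_0<\infty$ and an interface of Type II. For $p=1$, a finite $\xi_0$ would keep $z$ and $\tau$ bounded, contrary to $f\to0$. Thus $\xi_0=\infty$ and $-\xi f'/f\sim\xi^\sigma/\beta$.
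\end{proof}

\begin{lemma}\label{lem.cross}
There is $s_1>s_M$ such that $\rho>1$ on $[s_M,s_1)$ and $V>0$ on $[s_M,s_1]$. Moreover, $\rho(s_1)=1$, $\dot\rho(s_1)<0$ and $\tau_1:=\tau(s_1)>\tau_c$. For $s>s_1$ we have $\rho<1$ and $\tau>\tau_1$.
\end{lemma}

\begin{proof}
At $s_M$ we have $\rho=z_M>1$ and $V>0$. As long as $\rho\geq1$ we have $V\geq Q$, so \eqref{key} gives $\dot V>0$ at any zero of $V$. Thus $V$ stays positive. If $\rho>1$ held forever, the right-hand side of \eqref{rhon} would eventually be less than $-(m+p-1)/2$, which is absurd.

At the first time $s_1$ when $\rho=1$, we have $\dot\rho\leq0$, so $\tau_1\geq\tau_c$. Equality would give $\dot\rho=0$ and $\ddot\rho=R'V/(\theta+\tau)<0$, which is impossible as $\rho>1$ before. Hence $\tau_1>\tau_c$ and $\dot\rho(s_1)<0$.

Consider a first later time at which $\tau=\tau_1$ or $\rho=1$. In the first case $\rho>1$ there, because $z$ increases. In the second case $\dot\rho<0$ there. Both are impossible.
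\end{proof}

\begin{definition}
A good profile is \textbf{$\rho$-monotone} if $V\geq H$, that is, $\dot\rho\leq0$, for all $s\geq s_1$.
\end{definition}

\begin{lemma}\label{lem.strict}
A $\rho$-monotone profile is of class (a) or (b), and satisfies $V>H$ for all $s\geq s_1$.
\end{lemma}

\begin{proof}
Class (c) is excluded because $\rho\to1$ there. By \eqref{key}, $\Theta=V-H$ satisfies
$$
\dot\Theta=(\theta+\tau)E(\tau)+\big[(m-p)(\theta+\tau)-R'-\delta\big]\Theta,\qquad E:=(m-p)R-\ell R'.
$$
The quadratic $E$ has leading coefficient $-(m+p-1)(m+p-2)<0$, and $E(\tau_c)=-\ell R'(\tau_c)>0$. It therefore has exactly one zero in $(\tau_c,\infty)$, and $E'<0$ there. We know that $\Theta(s_1)>0$. A later zero of $\Theta$ would be a minimum point, so $\dot\Theta=0$ and $E=0$ at it. But then $\ddot\Theta=(\theta+\tau)E'H<0$, a contradiction.
\end{proof}

Since $m-1/2>m-1>1-p$, we can choose $\tau_0>0$, locally uniformly in $\sigma$, such that
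$$
Q-\tfrac12(\theta+\tau)^2>(\theta+\tau)\max\{k,\ell\}\qquad\text{for }\tau\geq\tau_0.
$$
In the region $\mathcal T=\{\tau>\tau_0,\ B<1/2\}$ we have $V>Q-B(\theta+\tau)^2>H$ and $\dot B/B=k-V/(\theta+\tau)<0$. So $\mathcal T$ is positively invariant. By Lemma \ref{lem.end}, a profile enters $\mathcal T$ if and only if it is of class (a).

\begin{lemma}\label{lem.top}
With respect to $(X_M,z_M,\sigma)$, being $\rho$-monotone is a closed condition. Being of class (a) is an open condition, and so is being both $\rho$-monotone and of class (a).
\end{lemma}

\begin{proof}
By Lemma \ref{lem.cross}, $s_1-s_M$ depends continuously on the data. Having $V<H$ at some later time is thus an open condition, and so is entering $\mathcal T$. For a $\rho$-monotone profile of class (a), the strict inequality $V>H$ holds on a compact interval from $s_1$ to a time when the orbit is in $\mathcal T$. This persists for nearby orbits, and $V>H$ in $\mathcal T$.
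\end{proof}

We come to the main comparison result. Only one of the two profiles is assumed to be $\rho$-monotone, and $\tau$ need not be monotone along the other.

\begin{proposition}\label{prop.comp}
Let $f_\pm$ be good profiles for exponents $\sigma_+\geq\sigma_-$, with $X_{M,+}>X_{M,-}$ and $z_{M,+}>z_{M,-}$.

(i) If $f_-$ is $\rho$-monotone and of class (b), then $f_+$ is of class (a). If in addition $\sigma_+=\sigma_-$, then $f_+$ is $\rho$-monotone.

(ii) If $f_+$ is $\rho$-monotone and of class (b), then $f_-$ is of class (c).
\end{proposition}

\begin{proof}
\step{Step 1. The region $\rho\geq1$.} For $\tau\leq\min\{\tau_{1,+},\tau_{1,-}\}$, both orbits are parametrized by $\tau$, and
$$
(\ln D)'=\frac kV+\frac1{\theta+\tau},\qquad (\ln\rho)'=\frac\ell V-\frac1{\theta+\tau}.
$$
The functions $v=\ln(D_-/D_+)$ and $w=\ln(\rho_+/\rho_-)$ are positive at $\tau=0$. Since $\theta_+\geq\theta_-$ and $\ell_+\geq\ell_-$, they satisfy
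$$
v'\geq k\,\frac{V_+-V_-}{V_+V_-},\qquad w'\geq\ell_-\frac{V_--V_+}{V_+V_-},
$$
where
$$
V_+-V_-=D_+(\rho_+-\rho_-)-(D_--D_+)(\rho_--1).
$$
While $v,w\geq0$, this gives $v'\geq-Cv$ and $w'\geq-Cw$. So $v$ and $w$ stay positive. It follows that $\tau_{1,-}<\tau_{1,+}$ and that
\begin{equation}\label{order}
V_+>V_-,\qquad \delta_+<\delta_-
\end{equation}
at $\tau=\tau_{1,-}$, where $V_-=Q$.

\step{Step 2. The inequalities \eqref{order} persist.} Call \emph{reference} the profile assumed to be $\rho$-monotone and of class (b). Along it $V=V_{\rm ref}>0$, so all its variables are functions of $\tau\in[0,\infty)$. We follow the other orbit in its own time $s$, from the moment when it first reaches $\tau_{1,-}$, and we evaluate the reference at $\tau(s)$.

As long as $V_+>V_-$, we have $\tau>\tau_{1,-}$ after the initial moment. This follows from $V_+>V_->0$ in case (i), and from Lemma \ref{lem.cross} in case (ii). In both cases,
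\begin{equation}\label{ratio}
\frac{d}{ds}\ln\frac{\delta_+}{\delta_-}=-k\,\frac{V_+-V_-}{V_{\rm ref}}<0.
\end{equation}
Suppose that there is a first time when $V_+=V_-=:V$. At that time $\delta_+<\delta_-$ and $\rho_-<1$. Hence $V<Q$, and so $\rho_+<1$ as well. The reference is therefore past its time $s_1$, and Lemma \ref{lem.strict} gives $V>H_{\rm ref}\geq H_-$.

The two speeds $\dot\tau$ agree at this time, so the derivative of $V_+-V_-$ is the difference of the right-hand sides of \eqref{key}. It equals
$$
(\delta_--\delta_+)(V-H_-)+(\sigma_+-\sigma_-)(V-Q)+\delta_+(H_+-H_-).
$$
The first term is positive. Since $H_+-H_-\geq(\sigma_+-\sigma_-)(\theta_++\tau)$, the other two add up to at least
$$
(\sigma_+-\sigma_-)(V-Q+D_+)=(\sigma_+-\sigma_-)n_+\geq0.
$$
A positive derivative is impossible at a first contact. Thus \eqref{order} and \eqref{ratio} hold up to the end of the orbit.

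\step{Step 3. End of the proof.} By \eqref{ratio}, $B_+/B_-\leq\delta_+/\delta_-$ stays below a constant less than $1$. Moreover, $\tau\to\infty$ and $B_{\rm ref}\to1$. By Lemma \ref{lem.end}, we must have $B_+\to0$ in case (i) and $B_-\to\infty$ in case (ii). Finally, in case (i) with $\sigma_+=\sigma_-$, we have $V_+>V_->H$ for $\tau\geq\tau_{1,-}$, so $f_+$ is $\rho$-monotone.
\end{proof}

\section{Uniqueness of the profile with interface of Type I. Proof of Theorem \ref{th.1}}

It remains to find a reference profile. We first examine the two ends of the family. The next lemma uses the barrier $\{Y=-1/(2\theta)\}$ of \cite[Section 5]{IS}.

\begin{lemma}\label{lem.small}
Given $C_0>0$, there is $\varepsilon>0$ such that every good profile with $\sigma_L<\sigma\leq C_0$, $z_M\leq C_0$ and $X_M\leq\varepsilon$ is of class (c).
\end{lemma}

\begin{proof}
Let $X_M\leq1$ and $s\geq s_M$. By \eqref{rhobound}, $\rho$ is bounded by a constant depending only on $C_0$, $m$, $p$, $N$. We have $\dot Z/Z=\sigma-2-(m+p-2)\tau$, so $Z$ decreases whenever $\tau>C_0/(m+p-2)$. At all other times, including $s_M$, we have $Z=X\rho(1+\tau/\theta)\leq CX_M$. Hence $Z\leq CX_M<1/(4\theta^2)$ for all $s\geq s_M$, if $\varepsilon$ is small. By \eqref{Yeta}, $Y$ cannot reach $-1/(2\theta)$, and Lemma \ref{lem.end} applies.
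\end{proof}

\begin{lemma}\label{lem.large}
For $\lambda$ large, $f_\lambda$ is $\rho$-monotone and of class (a).
\end{lemma}

\begin{proof}
The function $g(r)=\lambda^{-1}f_\lambda(\lambda^{1/\theta}r)$ satisfies $g(0)=1$, $g'(0)=0$ and
$$
(g^m)''+\frac{N-1}{r}(g^m)'+r^\sigma g^p=\varepsilon(\alpha g-\beta rg'),\qquad \varepsilon=\lambda^{-L/(\sigma+2)}.
$$
In these variables $\tau=-rg'/g$, $n=r^{\sigma+2}g^{p-m}/m$ and $\delta=\varepsilon\beta r^2g^{1-m}/m$.

For $\varepsilon=0$, $g$ is decreasing and $\tau$ is unbounded. Indeed, either $g$ vanishes at a finite point, or $n\to\infty$ and $\dot\tau=Q+n\to\infty$. Fix $r_1$ at which this solution is positive and has $\tau>\tau_0$. By continuous dependence, for small $\varepsilon>0$ we have $\tau>\tau_0$, $B<1/2$ and $\rho>1$ at $r_1$. The orbit thus enters $\mathcal T$ before $s_1$, and $V>H$ from then on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
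The first assertion follows from Lemma \ref{lem.origin} and Proposition \ref{prop.lambda}. Let $\mathcal A$ be the set of those $\lambda$ for which $f_\lambda$ is $\rho$-monotone and of class (a). It is open by Proposition \ref{prop.lambda} and Lemma \ref{lem.top}, and nonempty by Lemma \ref{lem.large}.

As $\lambda\to-\infty$, $z_M$ decreases and $n_M>n_0\to\infty$, so $X_M=z_M/n_M\to0$. By Lemma \ref{lem.small}, $\mathcal A\neq\real$. Let $\lambda_*$ be a boundary point of $\mathcal A$. The profile $f_{\lambda_*}$ is $\rho$-monotone by Lemma \ref{lem.top}. Since $\lambda_*\notin\mathcal A$, it is of class (b) by Lemma \ref{lem.strict}.

Propositions \ref{prop.lambda} and \ref{prop.comp} now show that $f_\lambda$ is of class (c) for every $\lambda<\lambda_*$, and that it is $\rho$-monotone and of class (a) for every $\lambda>\lambda_*$.
\end{proof}

\section{The critical exponent. Proof of Theorem \ref{th.2}}

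\begin{proof}[Proof of Theorem \ref{th.2}]
By Theorem \ref{th.1}, $\lambda_*(\sigma)$ is negative, zero or positive according to whether $f_0$ is of class (a), (b) or (c).

\step{Step 1. $\sigma$ small.} As $\sigma\downarrow\sigma_L$, we have $\alpha\to\infty$. By Proposition \ref{prop.sigma}, $X_M<X_0\to0$ and $z_M$ stays bounded. So $f_0$ is of class (c) by Lemma \ref{lem.small}.

\step{Step 2. $\sigma$ large.} By Proposition \ref{prop.sigma}, there are $b,c>0$ such that $X_M\geq b$ and $z_M\geq1+2c$ for all large $\sigma$. Note that $\theta\to\infty$ as $\sigma\to\infty$. For $0\leq s-s_M\leq1/(c\theta)$, and as long as $Y\geq-1/\theta$, the system \eqref{sysY} gives, for $\sigma$ large,
$$
X\geq be^{-2/(c\theta)}-\frac{m-1}{c\theta^2}\geq\frac b2,\qquad \dot Y\leq-2c+\frac N\theta+\frac1{2b\theta^2}\leq-c.
$$
Hence $Y$ reaches $-1/\theta$, where $W=0$. Since $z>1+N/\theta$, the flux $W$ is strictly decreasing from there on. So $Y<-1/\theta$ afterwards and $W$ does not tend to zero, which excludes the classes (c) and (b).

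\step{Step 3. The threshold.} Let $\mathcal S$ be the set of those $\sigma>\sigma_L$ for which $f_0$ is of class (a). It is open by Proposition \ref{prop.sigma} and Lemma \ref{lem.top}. By Steps 1 and 2, it has a boundary point $\sigma_*\in(\sigma_L,\infty)$.

The proof of Theorem \ref{th.1} shows that $f_0$ is $\rho$-monotone for every $\sigma\in\mathcal S$. The same then holds for $\sigma=\sigma_*$, and this profile is of class (b) because $\sigma_*\notin\mathcal S$. We use it as the reference in Proposition \ref{prop.comp}. Together with Proposition \ref{prop.sigma}, this shows that $f_0$ is of class (a) for every $\sigma>\sigma_*$ and of class (c) for every $\sigma<\sigma_*$.

\step{Step 4. The case $p=1$.} If $\sigma^2=2(mN-N+2)$, then $\sigma\theta X_0=m-1$ and $2(N+\theta)=\sigma\theta$. Substitution in \eqref{sysY} shows that
$$
X=X_0\Big(1-\frac{2z}{2m+\sigma}\Big),\qquad Y=\theta X-\frac1\theta
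$$
is an orbit. For $N=1$ it contains the explicit profile found in \cite{ISlin}. This orbit leaves $P_2$ and ends with $Y\to-1/\theta$. So $f_0$ is of class (b), and $\sigma=\sigma_*$ by Step 3.
\end{proof}

\section*{Final comments and open problems}

\noindent\textbf{1. The range $m+p\leq2$.} There are no profiles with interface if $m+p<2$ \cite{IS,IMS}. If $m+p=2$, the two types of interface merge and there is a continuum of profiles with interface \cite{IScrit,IMS}. We have not treated that case.

\medskip
\noindent\textbf{2. The range $1<p<m$.} The conjecture of \cite{ILS} is not decided here for $p>1$. Our proofs use that $\ell>0$ along the whole orbit, and this fails near an interface when $p>1$. Some restriction on $p$ is necessary for uniqueness, since there are multiple profiles with interface when $p=m$, $N=1$ and $\sigma>0$ is small \cite{ISpm}.

\medskip
\noindent\textbf{3. The value of $\sigma_*$.} We have no closed formula for it when $p<1$. For $N=1$, $m=3$ and $p=1/2$, the numerical experiment in \cite{IS} gives $\sigma_*\approx3.233$.

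\begin{thebibliography}{99}
\bibitem{ILS} R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, arXiv:2205.09407.

\bibitem{IMS} R. G. Iagar, A. I. Mu\~noz and A. S\'anchez, \emph{Self-similar blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, arXiv:2108.09088.

\bibitem{ISlin} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction with linear growth}, arXiv:1809.00552.

\bibitem{ISpm} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a reaction-diffusion equation with critical weighted reaction}, arXiv:1906.00720.

\bibitem{IS} R. G. Iagar and A. S\'anchez, \emph{Self-similar blow-up profiles for a reaction-diffusion equation with strong weighted reaction}, arXiv:2004.05650.

\bibitem{IScrit} R. G. Iagar and A. S\'anchez, \emph{Self-similar blow-up profiles for a reaction-diffusion equation with critically strong weighted reaction}, arXiv:2006.01076.

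\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\real^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{dPV} A. de Pablo and J. L. V\'azquez, \emph{The balance between strong reaction and slow diffusion}, Comm. Partial Differential Equations 15 (1990), 159--183.

\bibitem{Sm} H. L. Smith, \emph{Monotone Dynamical Systems}, Mathematical Surveys and Monographs 41, American Mathematical Society, 1995.
\end{thebibliography}

\end{document}
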